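# ROTATION OF LIPSCHITZ TRAJECTORIES: NON-INVARIANT SETS AND OPTIMAL BOUNDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** — Comte and Yomdin bounded the rotation of a trajectory of a Lipschitz vector field around a point, and around a second trajectory, in terms of the Lipschitz constant $K$ and the time $T$. We replace the point by any submanifold and the second trajectory by any curve. The field then enters through one more quantity, the turning $\Theta$ of its normal component. Around a submanifold the rotation is at most $\pi+2KT+\Theta$, and this is the exact supremum for affine subspaces of positive dimension. Around a curve of total curvature $\kappa$ in $\mathbb R^3$ it is at most $(1+KT)(1+\kappa/2\pi+\Theta/4)$, which is the right order for all values of the parameters. For two trajectories we find the best constant in the linear term, the best constant in the quadratic term up to a factor $5/4$, and the exact asymptotics for equal short times.

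## 1. Introduction

We study how much a trajectory of a Lipschitz vector field can rotate, in a given time, around a point, a submanifold or a curve. Two lines of earlier work bear directly on this question.

The first is due to Comte and Yomdin [Co-Yo]. For a field with Lipschitz constant $K$, their Theorem 3.4 gives the bound $4+KT$ for the absolute rotation of a trajectory around a point during time $T$. Their Theorem 3.8 gives the bound

$$\frac K\pi\min(T_1,T_2)+\frac1{4\pi}K^2T_1T_2$$

for the mutual absolute rotation of two trajectories in $\mathbb R^3$. Around an invariant subspace they obtain $KT$. They also exhibit a trajectory of a smooth field which winds infinitely often, in finite time, around a non-invariant line. They leave open the problem of understanding rotation around non-invariant submanifolds.

The second compares the rotation of a curve with its curvature. By the Rolle theorem of Khovanskii and Yakovenko [Kh-Ya], the rotation of a closed curve around a point is at most its total curvature (see also [Ek-Wh-Wi], [No-Ya 2]). For an arc one adds $\pi$. A trajectory has total curvature at most $KT$, as observed by Yorke [Yor]. So the constant $4$ above can be replaced by $\pi$, and Theorem 3.9 of [Co-Yo] then replaces $1/\pi$ by $1/4$. We do not claim these two consequences as new, and we take them as the bounds to be improved.

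Around affine subspaces, the bounds of Novikov and Yakovenko [No-Ya 1] use higher Frenet curvatures, which a Lipschitz constant does not control. In $\mathbb R^3$, total curvature alone does not bound the Gauss integral, and Buck and Simon [Bu-Si] combine it with the thickness of the curve.

Our first aim is to remove the invariance hypotheses from the theorems of Comte and Yomdin. Our second aim is to make the bounds optimal. One constant remains undetermined: the best coefficient of $K^2T_1T_2$ is only shown to lie between $0.040$ and $0.051$.

The plan is as follows. Section 2 gives the definitions and a Rolle inequality with an error term. Section 3 begins with the rotation around a point (Proposition 3.1). We then prove the bound $\pi+2KT+\Theta$ around any submanifold and show that it is exact (Theorem 3.2). Our main result bounds the rotation around an arbitrary curve in $\mathbb R^3$ (Theorem 3.4), with the optimal order (Proposition 3.6). For two trajectories we prove the bound

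$$\frac K4\min(T_1,T_2)+\frac7{44\pi}K^2T_1T_2$$

(Theorem 3.7). Here $1/4$ is optimal and the second constant is within a factor $5/4$ of optimal (Proposition 3.10). For $T_1=T_2=T$ the supremum is $KT/2\pi+O(K^2T^2)$ (Theorem 3.11). Finally, near a sink we lower the bound $\log^2(R/r)$ of [Co-Yo] to its true order $\log(R/r)$ (Theorem 3.13).

## 2. Absolute rotation and turning

Curves are $C^1$ maps defined on compact intervals. They need not be injective, and an arc is counted as often as it is traversed. The angle between two non-zero vectors is written $\angle(\cdot,\cdot)\in[0,\pi]$.

### 2.1. Rotation around a point and around a submanifold

As in [Co-Yo], the *absolute rotation* $R_{abs}(x,x_0)$ of a curve $x$ around a point $x_0$ not on it is the length of the spherical curve $(x-x_0)/\|x-x_0\|$.

**Definition.** The *turning* of a continuous map $b$ from an interval to $\mathbb R^m$ is

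$$\Theta(b)=\sup\sum_i\angle\big(b(t_{i-1}),b(t_i)\big),$$

where $t_0<\dots<t_k$ range over the points at which $b\neq0$. If $b\equiv0$ we put $\Theta(b)=0$. The *total curvature* of a regular curve $\gamma$ is $\kappa(\gamma)=\Theta(\gamma')$.

If $b$ is Lipschitz and nowhere zero, then $\Theta(b)\le\int\|b'\|/\|b\|$.

We shall use the following approximation. Given $\varepsilon>0$, cut the compact interval of definition into consecutive intervals $I_j$ on which $b$ oscillates by at most $\varepsilon$. In each $I_j$ choose a value of $b$, non-zero if possible. Write it as $\lambda_jn_j$, with $\lambda_j\ge0$ and $\|n_j\|=1$. Where $\lambda_j=0$, repeat a neighbouring direction. Then

$$\|b-\lambda_jn_j\|\le\varepsilon\ \text{ on } I_j,\qquad \sum_j\angle(n_j,n_{j+1})\le\Theta(b).\tag{2.1}$$

Now let $M\subset\mathbb R^n$ be a $C^2$ submanifold of codimension $m\ge2$. Let $\omega$ be a curve in a tubular neighbourhood of $M$, not meeting $M$. The orthogonal projection $p(t)$ of $\omega(t)$ on $M$ is the *shadow* of $\omega$. Choose an orthonormal normal frame $\nu_1,\dots,\nu_m$ along $p$ which is parallel, meaning that each $\nu_i'$ is tangent to $M$. It is unique up to a constant orthogonal matrix.

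**Definition.** The *absolute rotation of $\omega$ around $M$* is $R_{abs}(\omega,M)=R_{abs}(x,0)$, where $x_i=\langle\omega-p,\nu_i\rangle$. For a vector field $v$, the *normal turning* of $v$ along the shadow is $\Theta(b)$, where $b_i=\langle v(p),\nu_i\rangle$.

For an affine subspace the tubular neighbourhood is all of $\mathbb R^n$, and this rotation is the one defined in [Co-Yo].

### 2.2. Rotation of two curves in $\mathbb R^3$

For disjoint curves $\gamma_1(s)$, $\gamma_2(t)$ put

$$r=\|\gamma_1-\gamma_2\|,\qquad\Phi=\frac{\gamma_1-\gamma_2}r,\qquad J=\det(\Phi,\Phi_s,\Phi_t)=\frac{\langle\Phi,\gamma_2'\wedge\gamma_1'\rangle}{r^2}.$$

Their *absolute rotation* is the absolute Gauss integral

$$R_{abs}(\gamma_1,\gamma_2)=\frac1{4\pi}\iint|J|\,ds\,dt.$$

It bounds the signed rotation, and hence the linking number of closed curves. Note that $\int\|\Phi_s\|\,ds=R_{abs}(\gamma_1,\gamma_2(t))$, and symmetrically in $t$.

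### 2.3. A Rolle inequality with an error term

The idea of following an angle which decreases as the curve rotates comes from [Kh-Ya]. We allow any reference vector in place of the velocity.

**Lemma 2.1. —** *Let $x:[0,T]\to\mathbb R^m\setminus\{0\}$ be a curve and let $b:[0,T]\to\mathbb R^m$ be continuous. Suppose that the component of $x'-b$ orthogonal to $x$ has norm at most $k\|x\|$. Then*

$$R_{abs}(x,0)\le\pi+2kT+\Theta(b).$$

*If $b(0)\ne0$, the term $\pi$ may be replaced by $\angle(x(0),b(0))$.*

**Proof.** Put $u=x/\|x\|$, and let $P$ be the orthogonal projection on $u^\perp$. Use (2.1), with $\lambda_1n_1=b(0)$ if $b(0)\neq0$. On $I_j$ we have

$$u'=B+E,\qquad B=\frac{\lambda_jPn_j}{\|x\|},\qquad\|E\|\le k+\frac{\varepsilon}{\min\|x\|}.$$

The function $\theta_j=\angle(u,n_j)$ is Lipschitz. Where $0<\theta_j<\pi$, the vector $B$ points along the meridian towards $n_j$, so $\theta_j'\le-\|B\|+\|E\|$. Where $\theta_j\in\{0,\pi\}$, we have $B=0$, and $\theta_j'=0$ almost everywhere. Thus, almost everywhere,

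$$\|u'\|+\theta_j'\le2\|E\|.$$

Integrate and sum over $j$. At the common end of $I_j$ and $I_{j+1}$ we have $\theta_{j+1}-\theta_j\le\angle(n_j,n_{j+1})$. Hence

$$R_{abs}(x,0)\le\theta_1(0)+\Theta(b)+2T\big(k+\varepsilon/\min\|x\|\big),$$

and we let $\varepsilon\to0$. □

Taking $b=x'$ recovers the inequality of Khovanskii and Yakovenko for arcs.

**Corollary 2.2. —** *For a regular curve $\gamma$ and a point $x_0$ not on it, $R_{abs}(\gamma,x_0)\le\pi+\kappa(\gamma)$.*

## 3. Rotation of trajectories of Lipschitz fields

Throughout, $v$ is a vector field with Lipschitz constant $K>0$. By Kirszbraun's theorem [Fe, 2.10.43], a $K$-Lipschitz map from any subset of $\mathbb R^n$ to $\mathbb R^n$ has a $K$-Lipschitz extension to $\mathbb R^n$. So we take $v$ to be defined everywhere. Multiplying $v$ by a constant changes neither its orbits nor the products $KT$, and we often normalize $K=1$.

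Constant trajectories do not rotate and are excluded. For any other trajectory $\omega$, the velocity is Lipschitz and nowhere zero. On a time interval of length $T$,

$$\|\omega''\|\le K\|\omega'\|\ \text{ a.e.},\qquad\kappa(\omega)\le KT,\qquad\|\omega'(t)-\omega'(t_0)\|\le\big(e^{K|t-t_0|}-1\big)\|\omega'(t_0)\|.\tag{3.1}$$

Our proofs compare $v$ at the moving point with $v$ at a point of the set around which it rotates. This comparison is the basic device of [Co-Yo], where its use for non-invariant subspaces is also suggested.

### 3.1. Rotation around a point

The first bound below is the consequence of [Kh-Ya] mentioned in the introduction. The second improves it for short times.

**Proposition 3.1. —** *For a trajectory $\omega:[0,T]\to\mathbb R^n$ and a point $x_0$ not on it,*

$$R_{abs}(\omega,x_0)\le\pi+KT\qquad\text{and}\qquad R_{abs}(\omega,x_0)\le\pi+\tfrac12KT+2K^2T^2.$$

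*The constant $\pi$ and the coefficients $1$ and $\frac12$ of $KT$ cannot be lowered.*

**Proof.** The first bound follows from Corollary 2.2 and (3.1). It implies the second when $KT\ge1/4$.

So let $K=1$, $T\le1/4$ and $x=\omega-x_0$, and let $\|x\|$ be minimal at $t_0$. Suppose $t_0<T$, and write $x'(t_0)=V\tau$ with $V>0$, $\|\tau\|=1$. Then $\langle x(t_0),\tau\rangle\ge0$. For $t\ge t_0$ put $c(t)=x(t)+(T-t)x'(t)$. By (3.1),

$$\langle c,\tau\rangle\ge(2-e^T)V(T-t_0),\qquad\|c'\|\le e^TV(T-t).$$

The vector $x'-c/(T-t)$ is parallel to $x$, and $\angle(x(t_0),c(t_0))\le\pi/2$. Apply Lemma 2.1 with $k=0$ on $[t_0,T']$, and let $T'\to T$. The rotation on $[t_0,T]$ is at most

$$\frac\pi2+\frac{e^T}{2-e^T}\cdot\frac{T-t_0}2\le\frac\pi2+(1+4T)\frac{T-t_0}2.$$

Reversing time gives the corresponding bound on $[0,t_0]$, and we add the two.

For optimality, take $v=(-x_2,x_1)$ and $\omega(t)=(\cos t,\sin t)$ on $[-h,2\pi N+h]$, with $0<h<\pi$. Let $x_0$ tend to $(1,0)$ from inside the circle. The rotation tends to $\pi+2\pi N+h$, while $T=2\pi N+2h$. The cases $N=0$, $h\to0$ and $N\to\infty$ give the claims. □

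### 3.2. Rotation around a non-invariant submanifold

**Theorem 3.2. —** *Let $M\subset\mathbb R^n$ be a $C^2$ submanifold of codimension at least $2$. Let $\omega:[0,T]\to\mathbb R^n\setminus M$ be a trajectory in a tubular neighbourhood of $M$, and let $\Theta$ be the normal turning of $v$ along its shadow. Then*

$$R_{abs}(\omega,M)\le\pi+2KT+\Theta.$$

*If $M$ is an affine subspace of positive dimension, then for all $K,T>0$ and $\Theta\ge0$ the right-hand side is the supremum of the left-hand side over all fields and trajectories with these data.*

**Proof.** Use the notation of Section 2.1. The vectors $p'$ and $\nu_i'$ are tangent to $M$, so $x_i'=\langle v(\omega),\nu_i\rangle$. Therefore

$$\|x'-b\|\le\|v(\omega)-v(p)\|\le K\|x\|,$$

and Lemma 2.1 gives the bound.

For the second statement let $K=1$. Write $\mathbb R^n=\mathbb R\times\mathbb C\times\mathbb R^{n-3}$, with the first factor contained in $M$ and the second orthogonal to $M$. For a smooth compactly supported $\beta:\mathbb R\to\mathbb C$ and $V>0$, consider

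$$v(z,\xi,\zeta)=\big(V,\ i\xi+\beta(z/V),\ 0\big).$$

Its Lipschitz constant is at most $1+\max|\beta'|/V$. It has the trajectories $(Vt,\xi(t),0)$ with $\xi'=i\xi+\beta(t)$, and the normal turning along their shadows is that of $\beta$.

Take $\beta=\sum B_j\psi_j$, where $B_j\in\mathbb C$ and the $\psi_j\ge0$ are bumps of integral $1$ with disjoint supports in $(0,T)$. As the supports shrink, the path of $\xi$ converges to a path made of two kinds of pieces. Each bump gives a segment from $\xi$ to $\xi+B_j$. Each waiting time gives a circular arc around $0$, whose angle equals that time. If $B_j$ is very large and not opposite to $\xi$, the segment avoids $0$ and brings $\arg\xi$ as close as we wish to $\arg B_j$.

Fix $N$ with $T/N<\pi/2$ and $\Theta/N<\pi/2$. Start with $\arg\xi$ slightly less than $\pi$, and proceed in three stages.

1. Apply a large positive $B_j$. This gives a rotation close to $\pi$.
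2. Repeat $N$ times: wait for time $T/N$, then apply a large positive $B_j$. Each repetition gives a rotation close to $2T/N$.
3. Without waiting, apply large $B_j$ with arguments $\Theta/N,2\Theta/N,\dots,\Theta$. This gives a rotation close to $\Theta$.

Then $\Theta(\beta)=\Theta$, and the total rotation is as close as we wish to $\pi+2T+\Theta$. Finally take $V$ large and divide $v$ by $1+\max|\beta'|/V$. This lengthens the time by a factor close to $1$, which we absorb by starting from a slightly smaller $T$. □

For a line, the shadow can be eliminated from the statement.

**Corollary 3.3. —** *Let $\mathcal L\subset\mathbb R^n$, $n\ge3$, be a line, and let $\Theta_{\mathcal L}$ be the turning along $\mathcal L$ of the component of $v$ normal to $\mathcal L$. Every trajectory of duration $T$ which avoids $\mathcal L$ satisfies*

$$R_{abs}(\omega,\mathcal L)\le(1+KT)(\pi+2+\Theta_{\mathcal L}).$$

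**Proof.** Cut the time into at most $1+KT$ intervals of length at most $1/K$. On an interval where the shadow is monotone, Theorem 3.2 gives the bound $\pi+2+\Theta_{\mathcal L}$.

On any other interval, $\omega'$ is orthogonal to $\mathcal L$ at some moment. By (3.1), the unit tangent then stays within angle $1$ of $\mathcal L^\perp$. So the projection of $\omega$ on $\mathcal L^\perp$ has total curvature at most $1/\cos1<2$, and Corollary 2.2 applies to it. □

**Remark.** Thus infinite rotation around a line in finite time, as in Example 3.3 of [Co-Yo], forces the normal component of the field to turn infinitely along that line.

When $\dim M\ge2$, the normal component alone no longer controls the rotation. Let $h(t)=e^{-1/t^2}\sin(1/t)$, $v=(1,h''(x_1),x_2,0)$ and $M=\{x_3=x_4=0\}\subset\mathbb R^4$. The normal component on $M$ is the linear map $(x_2,0)$. Yet the rotation of the trajectory $(t,h'(t),h(t),\varepsilon)$, $0\le t\le1$, tends to infinity as $\varepsilon\to0$.

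### 3.3. Rotation around an arbitrary curve

Let $\gamma$ be any regular curve in $\mathbb R^3$. The *turning of $v$ along $\gamma$* is $\Theta(\gamma'\wedge v(\gamma))$. It vanishes if $\gamma$ is a trajectory. For a segment, it is the turning of the normal component of $v$.

The following is our main result. It assumes nothing about the length of $\gamma$ or its distance from the trajectory.

**Theorem 3.4. —** *Let $\omega:[0,T]\to\mathbb R^3$ be a trajectory of $v$. Let $\gamma$ be a regular curve disjoint from $\omega$, of total curvature $\kappa$, and let $\Theta$ be the turning of $v$ along $\gamma$. Then*

$$4\pi R_{abs}(\omega,\gamma)\le2(1+KT)(\pi+\kappa)+(\pi+KT)(2+\Theta).$$

*In particular,*

$$R_{abs}(\omega,\gamma)\le(1+KT)\Big(1+\frac\kappa{2\pi}+\frac\Theta4\Big).$$

**Proof.** Up to an error controlled by $K$, the sign of the Gauss integrand will depend only on the hemisphere in which $\Phi$ lies. Two opposite hemispheres have equal areas, so the area form multiplied by this sign is exact. For a unit vector $n$, define a $1$-form on $S^2$ by

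$$\eta_n(u)\,h=\frac{\langle n\wedge u,h\rangle}{1+|\langle n,u\rangle|},\qquad u\in S^2,\ h\perp u.$$

**Lemma 3.5. —** *(i) Pointwise, $\|\eta_n\|\le1$ and $\|\eta_n-\eta_{n'}\|\le\angle(n,n')$.*

*(ii) If $\Phi$ is a $C^1$ map from a rectangle $Q$ to $S^2$, with Jacobian $J$, then*

$$\iint_Q\operatorname{sgn}\langle n,\Phi\rangle\,J\,ds\,dt=\int_{\partial Q}\Phi^*\eta_n.$$

We first finish the proof of the theorem. Let $\Phi$ be the map of Section 2.2 for the pair $(\omega,\gamma)$, and put $b=\gamma'\wedge v(\gamma)$. Then

$$J=\frac{\langle\Phi,b\rangle}{r^2}+\frac{\langle\Phi\wedge\gamma',\,v(\omega)-v(\gamma)\rangle}{r^2}.$$

The last term has absolute value at most $K\|\Phi\wedge\gamma'\|/r=K\|\Phi_t\|$.

Apply (2.1) to $b$. On $Q_j=[0,T]\times I_j$ we get

$$J=\frac{\lambda_j\langle\Phi,n_j\rangle}{r^2}+E,\qquad|E|\le K\|\Phi_t\|+\frac\varepsilon{\min r^2}.$$

Since $\lambda_j\ge0$, it follows that

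$$|J|\le\operatorname{sgn}\langle n_j,\Phi\rangle\,J+2|E|.\tag{3.2}$$

By Corollary 2.2 and (3.1), every curve $\Phi(s,\cdot)$ has length at most $\pi+\kappa$, and every curve $\Phi(\cdot,t)$ has length at most $\pi+KT$. Integrate (3.2), use Lemma 3.5 on each $Q_j$, and sum over $j$. There are four contributions.

- The term $2|E|$ gives at most $2KT(\pi+\kappa)+O(\varepsilon)$.
- The sides $s=0$ and $s=T$ of all the rectangles give at most $2(\pi+\kappa)$.
- The two sides corresponding to the ends of $\gamma$ give at most $2(\pi+KT)$.
- The side common to $Q_j$ and $Q_{j+1}$ is traversed in both directions, once with $\eta_{n_j}$ and once with $\eta_{n_{j+1}}$. It gives at most $\angle(n_j,n_{j+1})(\pi+KT)$. The sum over $j$ is at most $\Theta(\pi+KT)$.

Letting $\varepsilon\to0$ proves the first inequality. The second follows from $\pi+KT\le\pi(1+KT)$. □

**Proof of Lemma 3.5.** (i) Fix $u$. On each closed hemisphere bounded by $u^\perp$, the map $n\mapsto n\wedge u/(1+|\langle n,u\rangle|)$ is a stereographic projection onto the unit disc, followed by a right-angle rotation. Its conformal factor is $1/(1+|\langle n,u\rangle|)\le1$. The map is continuous across the equator, so it is $1$-Lipschitz for the spherical distance.

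(ii) Take coordinates $(x,y,z)$ with $n=(0,0,1)$, and let $\varphi$ be the longitude. For $\delta>0$ the form

$$\eta^\delta=\frac{x\,dy-y\,dx}{\sqrt{1+\delta}+\sqrt{z^2+\delta}}=\big(\sqrt{1+\delta}-\sqrt{z^2+\delta}\big)\,d\varphi$$

is smooth on $S^2$. Its differential is $z(z^2+\delta)^{-1/2}$ times the area form $d\varphi\wedge dz$. Apply Stokes' formula and let $\delta\to0$. The forms $\eta^\delta$ tend uniformly to $\eta_n$, and the factor tends boundedly to $\operatorname{sgn}z$. □

The bound has the right order on the whole range of the parameters.

**Proposition 3.6. —** *There is an absolute constant $c>0$ with the following property. For all $K,T,\kappa>0$ and $\Theta\ge0$, there are a smooth $K$-Lipschitz field, a trajectory $\omega$ of duration $T$, and a curve $\gamma$ with total curvature at most $\kappa$ and turning at most $\Theta$, such that*

$$R_{abs}(\omega,\gamma)\ge c\,(1+KT)(1+\kappa+\Theta).$$

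**Proof.** Fix a smooth compactly supported field $v$ with a periodic orbit through the origin. Choose it so that, in the cube $\max|x_i|\le5$, it equals $f(x_1,x_2)e_3$, where $f\ge0$, $f=1$ near $0$, and $f=0$ outside the unit disc. After rescaling time, we may assume that $K$ is the Lipschitz constant of this fixed field.

Let $\omega$ start at the origin, and put $h=\min(1,T/2)$. Then $\omega$ runs $m\ge c'(1+KT)$ times over the segment $S=\{ze_3:0\le z\le h\}$, with an absolute constant $c'>0$. We use two choices of $\gamma$.

First, take the segment $\{(\varepsilon,y,h/2):|y|\le1\}$. In its horizontal plane, complete it to a closed convex $C^1$ curve by two half-circles of radius $1$ and a parallel segment. The added arcs lie in the cube, where $v=0$ along them. Let $\gamma$ run $\lfloor\kappa/2\pi\rfloor$ times around this curve, and then once more along the first segment.

The total curvature is at most $\kappa$. The vector $\gamma'\wedge v(\gamma)$ is a non-negative multiple of a fixed vector, so the turning is $0$. As $\varepsilon\to0$, the rotation of the first segment and $S$ tends to that of two orthogonal skew lines, which is $1/2$. Hence, for small $\varepsilon$,

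$$R_{abs}(\omega,\gamma)\ge\frac m3\big(1+\lfloor\kappa/2\pi\rfloor\big).$$

Second, take $\gamma(t)=(\varepsilon\cos Nt,\varepsilon\sin Nt,t)$ on $[0,h]$, with $N=\Theta/h$. For small $\varepsilon$ the turning is $\Theta$, and the total curvature is at most $\varepsilon N^2h\le\kappa$. Moreover,

$$R_{abs}(S,\gamma)=\frac1{4\pi}\int_0^h\!\!\int_0^h\frac{\varepsilon^2N\,ds\,dt}{(\varepsilon^2+(s-t)^2)^{3/2}}\longrightarrow\frac\Theta{2\pi}.$$

So $R_{abs}(\omega,\gamma)\ge m\Theta/7$ for small $\varepsilon$. The better of the two choices proves the proposition. □

### 3.4. Rotation of two trajectories

Let $\omega_1,\omega_2$ be disjoint trajectories of $v$ in $\mathbb R^3$, of durations $T_1,T_2$. The vector $\Phi_s+\Phi_t$ is the projection of $(v(\omega_1)-v(\omega_2))/r$ on $\Phi^\perp$. As in [Co-Yo], this gives

$$\|\Phi_s+\Phi_t\|\le K,\qquad|J|\le K\min(\|\Phi_s\|,\|\Phi_t\|).\tag{3.3}$$

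**Theorem 3.7. —** *The mutual rotation satisfies*

$$R_{abs}(\omega_1,\omega_2)\le\frac K4\min(T_1,T_2)+\frac7{44\pi}K^2T_1T_2.$$

This follows, by integration in $t$ and by symmetry, from a statement about one point of $\omega_2$.

**Theorem 3.8. —** *For each fixed $t$,*

$$\int|J(s,t)|\,ds\le K\Big(\pi+\frac7{11}KT_1\Big).$$

**Proof.** We combine two constraints: the length of $\Phi(\cdot,t)$ is bounded, and so is its angle with the velocity of $\omega_2$. The following elementary inequality, proved afterwards, weighs one against the other.

**Lemma 3.9. —** *If $A\ge0$, $w\ge0$ and $p^2+w^2\le1$, then*

$$11Aw\le4\sqrt{(A-p)^2+w^2}+7(A-p)+3.$$

Let $K=1$, $\theta=\angle(\Phi,\omega_2'(t))$ and $A=\|\Phi_t\|$. Where $0<\theta<\pi$, the vector $\Phi_t$ points in the direction of increasing $\theta$. Let $p$ be the component of $\Phi_s+\Phi_t$ in this direction, and let $w$ be the absolute value of its other component. Then $p^2+w^2\le1$ by (3.3), and

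$$\theta_s=p-A,\qquad\|\Phi_s\|=\sqrt{(A-p)^2+w^2},\qquad|J|=Aw.$$

Lemma 3.9 gives

$$11|J|\le4\|\Phi_s\|-7\theta_s+3.$$

This also holds almost everywhere on the set where $\theta\in\{0,\pi\}$, since there $J=0$ and $\theta_s=0$. Integrating and using Proposition 3.1, we obtain

$$11\int|J|\,ds\le4(\pi+T_1)+7\pi+3T_1=11\pi+7T_1.\qquad\square$$

**Proof of Lemma 3.9.** With $X=A-p$, the claim reads

$$(11w-7)X+11pw\le4\sqrt{X^2+w^2}+3.$$

Suppose first that $w\le3/11$. If $X\ge0$, the left side is at most $3$. If $X<0$, then $|X|\le p$, and the left side is at most

$$4|X|+(3-11w)p+11pw\le4|X|+3.$$

Suppose now that $w\ge3/11$, so that $|11w-7|\le4$. By the Cauchy–Schwarz inequality,

$$4\sqrt{X^2+w^2}\ge(11w-7)X+11w\sqrt{(1-w)(w-3/11)}.$$

Since $p\le\sqrt{1-w^2}$, it suffices to show that $w\sqrt{1-w}\,\big(\sqrt{1+w}-\sqrt{w-3/11}\big)\le3/11$. This is equivalent to

$$g(w):=\tfrac{14}3\,w\sqrt{1-w}\ \le\ h(w):=\sqrt{1+w}+\sqrt{w-3/11}.$$

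Both functions are concave. The function $g$ lies below its tangents at $9/25$ and $5/9$, which are

$$\ell_1(w)=\tfrac{14}3(0.081+0.575\,w),\qquad\ell_2(w)=\tfrac{14}3\big(\tfrac{25}{108}+\tfrac w4\big).$$

Direct evaluation gives

$$\ell_1(\tfrac3{11})<1.12<h(\tfrac3{11}),\qquad\max\big(\ell_1(0.45),\ell_2(0.45)\big)<1.61<h(0.45),\qquad\ell_2(1)<2.25<h(1).$$

By concavity, $h\ge\ell_1$ on $[3/11,0.45]$ and $h\ge\ell_2$ on $[0.45,1]$. □

**Proposition 3.10. —** *Suppose that*

$$R_{abs}(\omega_1,\omega_2)\le c_1K\min(T_1,T_2)+c_2K^2T_1T_2$$

*for all Lipschitz fields and all pairs of disjoint trajectories. Then $c_1\ge1/4$ and $4\pi c_2>0.51$.*

Theorem 3.7 has $c_1=1/4$ and $4\pi c_2=7/11<\frac54\cdot0.51$.

**Proof.** Let $\omega_2$ start at a point $y$ not on $\omega_1$, and let $T_2\to0$. The hypothesis gives

$$G:=\int\frac{|\det(\omega_1-y,\omega_1',v(y))|}{\|\omega_1-y\|^3}\,ds\le4\pi(c_1K+c_2K^2T_1).\tag{3.4}$$

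We construct a closed orbit which gains almost $\pi K$ at each passage near $y$, and a further definite amount away from $y$.

*The orbit away from $y$.* Put $\delta=1/20$, $k=\sqrt{1+16\delta^2}$ and

$$\gamma(s)=\big(\cos s-1,\ \delta(\cos2s-1),\ \sin s\big).$$

Then $\gamma(0)=0$ and $\gamma'(0)=e_3$. Since $|\sin2s-\sin2t|\le4|\sin\frac{s-t}2|$, we have

$$\|\gamma'(s)-\gamma'(t)\|\le k\|\gamma(s)-\gamma(t)\|.$$

Also $|\det(\gamma,\gamma',e_3)|=8\delta\sin^4(s/2)|\sin s|$ and $\|\gamma\|^2\le4(1+4\delta^2)\sin^2(s/2)$. Hence

$$G_0:=\int_0^{2\pi}\frac{|\det(\gamma,\gamma',e_3)|}{\|\gamma\|^3}\,ds\ge\frac{8\delta}{3(1+4\delta^2)^{3/2}}>0.131,$$

and the integrand is bounded.

*The orbit near $y$.* For small $\rho>0$ put

$$y=\rho e_1,\qquad v_y=e_3-k\rho e_2,\qquad\sigma(s)=se_3+ke_2\int_0^s\big(\sqrt{\rho^2+a^2}-\rho\big)\,da.$$

Then $\|\sigma''\|\le k$, and

$$\sigma'-v_y=k\sqrt{\rho^2+s^2}\,e_2,\qquad\|\sigma-y\|\ge\sqrt{\rho^2+s^2}.\tag{3.5}$$

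Fix a small $\varepsilon>0$. Choose a smooth $\chi$ with values in $[0,1]$, supported in $[-\varepsilon^2,\varepsilon^2]$ and equal to $1$ on some interval $[-h,h]$, such that $|s\chi'|+|s^2\chi''|\le\varepsilon$. A slowly varying function of $\log|s|$ will do. Put $\omega_1=\chi\sigma+(1-\chi)\gamma$ on $[-\pi,\pi]$, and extend it periodically.

*The field.* Uniformly in $\rho$, we have $\sigma-\gamma=O(s^2)$ and $\sigma'-\gamma'=O(|s|)$. We claim that

$$\|\omega_1'(s)-\omega_1'(t)\|\le(k+O(\varepsilon))\|\omega_1(s)-\omega_1(t)\|\qquad(s,t\in[-\pi,\pi]).\tag{3.6}$$

If $s,t\in[-\varepsilon,\varepsilon]$, this holds because $\|\omega_1''\|\le k+O(\varepsilon)$ and $\omega_1'=e_3+O(\varepsilon)$ there. If neither point is in the support of $\chi$, it is the inequality for $\gamma$. In the remaining case $\|\gamma(s)-\gamma(t)\|\ge\varepsilon/2$, while $\omega_1-\gamma$ is $O(\varepsilon^2)$ in the $C^1$ norm. This proves (3.6).

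For $|s|\le h$, (3.5) gives $\|\omega_1'-v_y\|\le k\|\omega_1-y\|$. For $h\le|s|\le\pi$ and $\rho$ small, the same inequality holds with $k+O(\varepsilon)$ in place of $k$. Indeed, we apply (3.6) with $t=0$, noting that $(y,v_y)\to(\omega_1(0),\omega_1'(0))$ while $\|\omega_1(s)\|$ stays bounded below.

By Kirszbraun's theorem there is a field $v$, with Lipschitz constant $K=k+O(\varepsilon)$, which has $\omega_1$ as a trajectory and satisfies $v(y)=v_y$.

*The integral.* By (3.5), for $|s|\le h$ the integrand of $G$ is

$$\frac{k\rho\sqrt{\rho^2+s^2}}{(\rho^2+s^2+O(s^4))^{3/2}}.$$

As $\rho\to0$, its integral over any fixed interval $[-h',h']\subset[-h,h]$ tends to $\pi k$. Apply (3.4) on this interval, and let successively $\rho$, $h'$ and $\varepsilon$ tend to $0$. We obtain $c_1\ge1/4$.

The integral over $[\varepsilon,2\pi-\varepsilon]$ tends to $G_0-O(\varepsilon)$ as $\rho\to0$. Apply (3.4) to $N$ periods and divide by $N$. Let $N\to\infty$, then $\rho\to0$, then $\varepsilon\to0$. Since $k^2=1.04$, we obtain

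$$4\pi c_2\ge\frac{\pi k+G_0}{2\pi k^2}>0.51.\qquad\square$$

**Remarks.** The round circle, $\delta=0$, gives $c_2\ge1/8\pi$. The proof shows that this natural candidate is not the best constant. We do not know the exact value.

The optimality statements in Propositions 3.1 and 3.10 also hold under the convention of [Co-Yo] that trajectories are injective. On a large ball, mollify the field. Then approximate it in the $C^1$ norm by a field with at most countably many closed orbits, using the Kupka–Smale theorem [Pa-Me], and move the initial points off these orbits. The upper bound $K$ and the rotation change arbitrarily little.

The constant $1/4$ was forced by trajectories of very different durations. For equal durations the true constant is smaller.

**Theorem 3.11. —** *There is an absolute constant $C$ such that*

$$R_{abs}(\omega_1,\omega_2)\le\frac K{4\pi}(T_1+T_2)+CK^2T_1T_2.$$

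*For $T_1=T_2=T$, the supremum of $R_{abs}(\omega_1,\omega_2)$ over all $K$-Lipschitz fields lies between $KT/2\pi$ and $KT/2\pi+CK^2T^2$.*

**Proof.** In a short time, two trajectories can rotate appreciably only if they are close and nearly parallel. We reduce this situation to the following planar inequality of Crofton type.

**Lemma 3.12. —** *Let $S_1,S_2$ be segments of lengths $L_1,L_2$ on two parallel lines at distance $\rho>0$ in the plane. If $W:S_1\cup S_2\to\mathbb R$ is $\Lambda$-Lipschitz, then*

$$\int_{S_1}\!\int_{S_2}\frac{\rho\,|W(p)-W(q)|}{\|p-q\|^3}\,dq\,dp\le\Lambda(L_1+L_2).$$

Let $K=1$ and $T_2\le T_1=T$. Theorem 3.7 gives $4\pi R_{abs}\le\pi T_2+T_1T_2$. This suffices if $T_1\ge3T_2$, or if $T$ exceeds a fixed positive constant. So we assume that $T$ is small and $T\le3T_2$. Errors $O(T^2)$ are then admissible.

Write $x=\omega_1$ and $y=\omega_2$, with $y$ defined on $[0,T_2]$. Put $y'(0)=V\tau$ with $V>0$, $\|\tau\|=1$. By (3.1) and (3.3), $|J|\le2V/r$. If $r\ge VT$ everywhere, then $\iint|J|\le2T_2\le T_1+T_2$, and we are done.

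Otherwise some point of $x$ lies within $3VT$ of $y(0)$. Extend both trajectories to all times. Within time $4T$ of that point, $x$ crosses the plane $y(0)+\tau^\perp$. Take this crossing as the origin of time for $x$. Both original time intervals now lie in $[-5T,5T]$. On this interval, (3.1) gives

$$x',\,y'=V\tau+O(VT),\qquad y''=O(V).$$

Put $d(s)=x(s)-y(s)$ and $\rho=\|d(0)\|$. Then $d(0)\perp\tau$. Since $\|d'\|\le\|d\|$, we have $d(s)=d(0)+O(T\rho)$. Put $r_*^2=\rho^2+V^2(s-t)^2$. From

$$x(s)-y(t)=d(s)+(s-t)y'(t)+O\big(V(s-t)^2\big)$$

we deduce that

$$r=(1+O(T))\,r_*,\qquad y'(t)\wedge\big(x(s)-y(t)\big)=V\tau\wedge d(0)+O(TV\rho+r_*^2).\tag{3.7}$$

Now $r^3|J|$ is the absolute value of the scalar product of the last vector with $x'(s)-y'(t)$, and $\|x'(s)-y'(t)\|\le r$. If $\rho=0$, this gives $|J|=O(1)$, which is enough. If $\rho>0$, consider the $1$-Lipschitz function $f=\langle v,\tau\wedge d(0)\rangle/\rho$. Then

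$$|J|\le(1+O(T))\frac{V\rho\,|f(x(s))-f(y(t))|}{r_*^3}+O\Big(\frac{TV\rho}{r_*^2}+1\Big).$$

Since $\int_{\mathbb R}V\rho\,r_*^{-2}\,ds=\pi$, the error term integrates to $O(T^2)$.

Define $W(\rho,Vs)=f(x(s))$ and $W(0,Vt)=f(y(t))$, on two parallel segments of lengths $VT_1$ and $VT_2$. By (3.7) and the estimates on $x'$ and $y'$, the function $W$ is $(1+O(T))$-Lipschitz. By Lemma 3.12, the main term integrates to at most $(1+O(T))(T_1+T_2)$. This proves the upper bound.

For the lower bound, take the screw motion $v=(-x_2,x_1,V)$, with $\omega_1(s)=(\cos s,\sin s,Vs)$ and $\omega_2(t)=(0,0,Vt)$ on $[0,T]$. Here $|J|=V(1+V^2(s-t)^2)^{-3/2}$, so $R_{abs}\to T/2\pi$ as $V\to\infty$. □

**Proof of Lemma 3.12.** Extend $W$ to the plane with the same Lipschitz constant. By mollification we may assume that it is smooth. Let $D$ be the convex hull of the two segments, a trapezoid of area $\rho(L_1+L_2)/2$.

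Write $q=(0,a)$ and $p=(\rho,a+\rho h)$. Then

$$\frac{\rho^2\,dq\,dp}{\|p-q\|^3}=\frac{da\,dh}{(1+h^2)^{3/2}},\qquad|W(p)-W(q)|\le\int_0^\rho\big|\langle\nabla W(\xi,a+h\xi),(1,h)\rangle\big|\,d\xi.$$

For fixed $h$, the segments $[q,p]$ are disjoint and lie in $D$. Putting $h=\tan\alpha$, we see that $\rho$ times the integral in the lemma is at most

$$\iint_D\int_{-\pi/2}^{\pi/2}\big|\langle\nabla W,(\cos\alpha,\sin\alpha)\rangle\big|\,d\alpha=2\iint_D\|\nabla W\|\le\Lambda\rho(L_1+L_2).\qquad\square$$

### Example of application: the rotation near a sink

Let $v$ be a $C^1$ field in $\mathbb R^3$ with $v(0)=0$, and suppose that all eigenvalues of $Dv(0)$ have negative real parts. Theorem 3.10 of [Co-Yo] bounds the mutual rotation of two trajectories between the spheres of small radii $R>r$ by a multiple of $\log^2(R/r)$. That bound is described there as sharp, but the square can be removed.

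**Theorem 3.13. —** *Near such a sink, the parts of two disjoint trajectories lying between the spheres of radii $R>r$ have absolute rotation at most $C\,(1+\log(R/r))$, where $C$ depends only on the field. This order is attained.*

**Proof.** Near the origin, $\omega$ and $\omega'$ both decay exponentially in a norm adapted to $Dv(0)$. So the relevant time intervals have length $O(1+\log(R/r))$. Moreover there are $\lambda>0$ and $H\ge1$ such that $a(s)=\|\omega_1'(s)\|$ satisfies

$$a(s')\le He^{-\lambda(s'-s)}a(s)\qquad(s'\ge s).$$

It suffices to bound $\int|J|\,ds$ uniformly in $t$. Fix $t$, and put $V=\|\omega_2'(t)\|$.

The set where $V/2\le a\le2V$ lies in an interval of length at most $\lambda^{-1}\log4H$. By Theorem 3.8, it contributes at most $K(\pi+K\lambda^{-1}\log4H)$.

Elsewhere, the Lipschitz condition gives $\|\omega_1(s)-\omega_2(t)\|\ge\max(a,V)/2K$. By (3.3),

$$|J|\le2K^2\min(a/V,\,V/a).$$

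If $s_1$ is the supremum of the set $\{a>2V\}$, then $|J|\le K^2He^{-\lambda(s_1-s)}$ on that set. So it contributes at most $K^2H/\lambda$. The set $\{a<V/2\}$ is treated in the same way, starting from its infimum. This proves the bound.

For the linear field $(-x_1-x_2,\ x_1-x_2,\ -x_3)$, take the trajectories $e^{-s}(\cos s,\sin s,0)$ and $e^{-t}(0,0,1)$. Then $|J|$ is a positive function of $s-t$ alone, so the rotation grows at least like $\log(R/r)$. □
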